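# Conjunctions of conditionals under logical dependence: universality and the exact complexity of coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilio and Sanfilippo showed that, for logically independent events, the coherent previsions of conjoined conditionals form a simplex. They asked for the coherence conditions under arbitrary logical dependencies. We determine exactly when linear conditions still suffice, and show that the general problem is universal. Every compact semialgebraic set is an affine section of the set of coherent assessments on some family of conditional events and their single conjunction. Deciding coherence of such an assessment is complete for the succinct existential theory of the reals. It is therefore NEXP-hard and, unconditionally, outside NP ∪ coNP. Without the conjunction it is NP-complete. In contrast, the previsions of all conjunctions of $n$ conditionals can be approximated within $\varepsilon$ using $O(n^4/\varepsilon^2)$ worlds.

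## 1. Introduction

### The problem

Let $\Omega$ be a finite set of worlds and $E_1|H_1,\dots,E_n|H_n$ conditional events, with $H_i\ne\emptyset$. A world *verifies* the $i$th conditional if it lies in $E_i\cap H_i$, *falsifies* it if it lies in $H_i\setminus E_i$, and is *void* for it otherwise. Put $H_S=\bigcup_{i\in S}H_i$.

A *table* is a real vector $x=(x_S)_{S\subseteq[n]}$ with $x_\emptyset=1$. Following [GS20], the conjunction of the conditionals in $S$, with prevision $x_S$, is the random quantity

$$
C_S(\omega)=\begin{cases}0&\text{if }\omega\text{ falsifies some }i\in S,\\ x_{\{i\in S:\ \omega\notin H_i\}}&\text{otherwise.}\end{cases}
$$

The table is *coherent* if, for every nonempty collection $\mathcal S$ of nonempty sets, no gain $\sum_{S\in\mathcal S}s_S(C_S-x_S)$ with real stakes $s_S$ is strictly positive throughout $\bigcup_{S\in\mathcal S}H_S$. Let $K$ be the set of coherent tables.

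A conjunction is defined only once its subconjunctions have been coherently assessed. Accordingly, a partial assessment is coherent when it extends to a coherent table. The coherent assessments on the conditionals and their conjunction form the set

$$
\Pi=\{(x_1,\dots,x_n,x_{[n]}):x\in K\}.
$$

We identify a table with the signed measure $\mu$ on $\{0,1\}^n$ defined by $x_S=\mu\{\tau:\tau_i=1\text{ for all }i\in S\}$. The numbers $\mu(\tau)$ are the previsions of the *conditional constituents* of [GS20].

### Previous results

Under logical independence, $K$ is the simplex of all probability measures $\mu$ [GS20], and $\Pi$ is the convex set given by the Fréchet–Hoeffding bounds [GS21]. Both papers work out small dependent examples, and [GS20] poses the general dependent case as an open problem. A complete table can be tested by linear programming. That test does not decide partial assessments, because the missing previsions occur as coefficients. The relation to Boolean algebras of conditionals is developed in [FGGS22, FGGS23].

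For events and for simple conditional events, coherence is NP-complete [GKP88, FHM90, BGLS05]. It was suggested in [GS19, Remark 11] that the complexity analysis for compounds would be of the same kind. I know of no earlier lower bound for this problem beyond the inherited NP-hardness.

Adding multiplication to probability logic gives an $\exists\mathbb R$-complete problem [MII22]. Adding exponentially long sums as well gives a problem complete for the class $\mathrm{succ}\exists\mathbb R$ [ZBL23]. This class equals nondeterministic exponential time on a real RAM [BDLZ24], and lies between NEXP and EXPSPACE.

### New results

Let COHERENCE be the following problem. Given propositional formulas $E_i,H_i$ and rationals $x_1,\dots,x_n,z$, decide whether all $H_i$ are satisfiable and $(x_1,\dots,x_n,z)\in\Pi$.

**Theorem 1 (complexity).** COHERENCE is $\mathrm{succ}\exists\mathbb R$-complete under polynomial-time many-one reductions. In particular, it is NEXP-hard and belongs to neither NP nor coNP.

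Thus one conjunction, with no arithmetic in the language, makes the problem as hard as polynomial probability logic with summation. Neither coherence nor incoherence has certificates checkable in polynomial time. The proof does not use antecedents of probability zero, so it also applies to van Fraassen's product-space semantics [vF76].

**Theorem 2 (universality).** Let $Q(\xi,y)$ be a real polynomial on $\mathbb R^d\times\mathbb R^e$. There are conditional events, an injective affine map $\chi:\mathbb R^d\to\mathbb R^n$, and reals $a$ and $b>0$ such that

$$
(\chi(\xi),z)\in\Pi\iff \xi\in[0,1]^d\ \text{ and }\ z=a+bQ(\xi,y)\text{ for some }y\in[0,1]^e .
$$

Up to affine isomorphism, the affine sections of the sets $\Pi$ are exactly the compact semialgebraic sets.

To state the next result, order $\Omega$ linearly and evaluate each conditional at the first world of its antecedent. Let $\Sigma\subseteq\{0,1\}^n$ be the set of patterns obtained from all orders, and $\Delta(\Sigma)$ the simplex of probability measures on $\Sigma$. For a world $\omega$ and a pattern $\tau$, define $\omega\circ\tau$ by overwriting: its $i$th entry is $1$, $0$ or $\tau_i$ according as $\omega$ verifies, falsifies or is void for $i$.

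**Theorem 3 (the linear case).** Assume each conditional can be both verified and falsified; the others are constant and can be deleted. Then $\operatorname{conv}K=\Delta(\Sigma)$. Moreover, $K=\Delta(\Sigma)$ if and only if

> $(\star)$ for every $\sigma\in\Sigma$ there is $\omega\in H_{[n]}$ such that $\omega\circ\tau\in\{\sigma,\tau\}$ for all $\tau\in\Sigma$.

Under logical independence, take $\omega\in\bigcap_i H_i$ with pattern $\sigma$. This recovers the theorem of [GS20].

The last result concerns the tables $x(p)$ generated by weights $p$ on worlds, defined in Section 2.

**Theorem 4 (approximation).**

(a) For $x\in K$ and $0<\varepsilon<1$, there is $p$ with $\|x(p)-x\|_\infty\le\varepsilon$ that has $O(n^4/\varepsilon^2)$ nonzero entries, each an integer with $\operatorname{poly}(n,1/\varepsilon)$ bits.

(b) Consider the promise problem of distinguishing points of $\Pi$ from points at sup-distance greater than $\varepsilon$ from $\Pi$. It is in promise-MA when $1/\varepsilon$ is given in unary, and NEXP-complete when $1/\varepsilon$ is given in binary.

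The main difficulty in Theorem 1 is to impose exponentially many equations by assessing only $n+1$ numbers. We compress linear combinations of conjunctions into one conjunction (Section 4). We then build a strictly concave combination whose maximum enforces exponentially many linear equations, and extract individual unknowns by interpolation (Section 6).

## 2. Races

This section is essentially known [vF76, K09, FGGS23]. We include proofs in the form we need.

Call $p\in\mathbb R_{\ge0}^\Omega$ *regular* if $p(H_i)>0$ for all $i$. Let the worlds *ring* at the points of independent Poisson processes with rates $p(\omega)$. A conditional is true in this *race* if the first world to ring in its antecedent verifies it. Let $x_S(p)$ be the probability that all conditionals in $S$ are true. This is van Fraassen's model in continuous time.

Conditioning on the first ring in $H_S$ shows that $x=x(p)$ satisfies

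$$
\sum_{\omega}p(\omega)\bigl(C_S(\omega)-x_S\bigr)=0\qquad\text{for all }S. \tag{1}
$$

Off $H_S$ the summand vanishes. On $H_S$, the value $C_S$ involves only proper subsets of $S$. Hence (1) determines $x(p)$. The same induction on $|S|$ shows that, for any table $x$ and its conjunctions $C_S$,

$$
\|x(p)-x\|_\infty\le n\max_{S\neq\emptyset}\Bigl|\sum_\omega p(\omega\mid H_S)\,C_S(\omega)-x_S\Bigr|. \tag{2}
$$

**Lemma 5.** For a table $x$ the following are equivalent.

(a) $x$ is coherent.

(b) For every nonempty $J\subseteq[n]$ there is a probability $\lambda$ on $H_J$ with $\sum_\omega\lambda(\omega)C_S(\omega)=x_S$ for all $S\subseteq J$.

(c) $x$ is a limit of tables $x(p)$ with $p$ strictly positive.

Also, $x(p)$ is coherent for every regular $p$.

*Proof.* Using zero stakes, any collection $\mathcal S$ can be enlarged to all nonempty subsets of $J=\bigcup\mathcal S$. So (a)⇔(b) is the separating hyperplane theorem.

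By (1), $x(p)$ satisfies (b) with $\lambda=p(\cdot\mid H_J)$. Condition (b) is closed by compactness. This proves (c)⇒(b) and the last assertion.

Assume (b), and put $J_0=[n]$. While $J_k\ne\emptyset$, take $\lambda_k$ from (b) for $J_k$ and put $J_{k+1}=\{i\in J_k:\lambda_k(H_i)=0\}\subsetneq J_k$. Let $p_\varepsilon(\omega)=\sum_k\varepsilon^k\lambda_k(\omega)+\varepsilon^n$. For $S\ne\emptyset$, let $k$ be largest with $S\subseteq J_k$. Then $p_\varepsilon(\cdot\mid H_S)\to\lambda_k(\cdot\mid H_S)$ as $\varepsilon\to0$, and $C_S$ has mean $x_S$ under this limit. By (2), $x(p_\varepsilon)\to x$. ∎

By Lemma 5 and the Tarski–Seidenberg theorem, $K$ and $\Pi$ are compact semialgebraic sets.

## 3. Proof of Theorem 3

A race with positive rates orders the worlds by their first rings. Hence $K\subseteq\Delta(\Sigma)$ by Lemma 5(c). Giving the $k$th world of a fixed order the rate $\varepsilon^k$, and letting $\varepsilon\to0$, shows that every vertex of $\Delta(\Sigma)$ lies in $K$. Thus $\operatorname{conv}K=\Delta(\Sigma)$.

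Write $\omega\circ\mu$ for the image of $\mu$ under $\tau\mapsto\omega\circ\tau$. Its table is $(C_S(\omega))_S$. So Lemma 5(b) says that each marginal $\mu_J$ satisfies

$$
\mu_J=\sum_{\omega\in H_J}\lambda(\omega)\,\omega\circ\mu_J \tag{3}
$$

for some probability $\lambda$. This is the stationarity equation of a hyperplane chamber walk [BD98].

**Necessity.** Suppose $K=\Delta(\Sigma)$, and fix $\sigma\in\Sigma$. Put $D(\tau)=\{i:\tau_i\ne\sigma_i\}$. Let $Y$ consist of the $\tau\in\Sigma$ for which $D(\tau)$ is maximal under inclusion. Apply (3), with $J=[n]$, to the uniform measure on $Y\cup\{\sigma\}$.

Some $\omega$ with $\lambda(\omega)>0$ maps some pattern to $\sigma$. It therefore agrees with $\sigma$ outside its set $V$ of void coordinates, and $D(\omega\circ\tau)=D(\tau)\cap V$ for all $\tau$. For $\tau\in Y$, equation (3) forces $\omega\circ\tau\in Y\cup\{\sigma\}$. By maximality, $D(\tau)$ is then contained in $V$ or disjoint from $V$. The same holds for every $\tau\in\Sigma$, since $D(\tau)$ is contained in a maximal set. This is $(\star)$.

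**Sufficiency.** Let $\omega_\sigma$ be the worlds given by $(\star)$. Fix $J\ne\emptyset$ and a pattern $s$ in the projection $\Sigma_J$. We claim that some $\sigma$ extending $s$ has $\omega_\sigma\in H_J$.

Every coordinate takes both values on $\Sigma$, so some $\tau^0\in\Sigma$ does not extend $s$. Choose $\sigma\in\Sigma$ extending $s$ at maximal Hamming distance from $\tau^0$. Suppose the void set $V$ of $\omega_\sigma$ contains $J$. Then $\omega_\sigma\circ\tau^0\neq\sigma$, so $\omega_\sigma$ fixes both $\tau^0$ and $\sigma$. These two patterns therefore agree outside $V$.

Choose $i\notin V$ and $\tau\in\Sigma$ with $\tau_i\ne\sigma_i$. Then $\omega_\sigma\circ\tau\ne\tau$, so $\omega_\sigma\circ\tau=\sigma$, and $\tau$ agrees with $\sigma$ on $V$. Thus $\tau$ extends $s$ and is farther from $\tau^0$ than $\sigma$ is. This contradiction proves the claim. Call the resulting world $\omega_s$.

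Now let $\mu\in\Delta(\Sigma)$. Form the $\Sigma_J\times\Sigma_J$ matrix whose row $s$ is $\mu_J-\omega_s\circ\mu_J$. Its rows sum to zero. Its off-diagonal entries are nonnegative, because $\omega_s$ moves mass only to $s$. It is therefore the generator of a finite Markov chain, and any stationary distribution of that chain solves (3). Hence $\mu\in K$. ∎

## 4. Compression into one conjunction

Let $W$ be a finite set and $*$ an additional world, the *clock*. A *test* is a conjunction of conditional events on $W\cup\{*\}$, all of whose antecedents contain $*$. For $p\in\mathbb R_{\geq0}^W$, let $[C](p)$ be the probability that the test $C$ is true in the race where $*$ has rate $1$. A *test function* is a finite sum $Z=c_0+\sum_kc_k[C_k]$, with coefficients of either sign.

**Lemma 6.** Fix a test function $Z$, sets $A_1,\dots,A_l\subseteq W$, and $m_0\in[0,\frac12]$. For $\alpha\in\mathbb R^l$ put

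$$
\mathcal P(\alpha)=\{p\ge0:\ p(W)=m_0,\ p(A_j)=\alpha_j\text{ for all }j\}.
$$

There are conditional events, an injective affine map $\chi:\mathbb R^l\to\mathbb R^n$, and reals $a$ and $b>0$ such that, for all $\alpha$ and $z$,

$$
(\chi(\alpha),z)\in\Pi\iff z=a+bZ(p)\text{ for some }p\in\mathcal P(\alpha).
$$

If the numbers are rational and the sets are sets of bit strings given by Boolean circuits, the construction takes polynomial time and can output propositional formulas.

*Proof.* **Step 1: removing signs.** Let $C^+$ be the test obtained from $C$ by making $*$ verify every conjunct. Let $r\geq1$ bound the number of conjuncts in the given tests, and put $\theta=1/(2r)$.

For each given test $c_1\wedge\dots\wedge c_k$ and each $j\le k$, list the tests

$$
c_1\wedge\dots\wedge c_{j-1}\wedge c'\qquad\text{and}\qquad c_1^+\wedge\dots\wedge c_{j-1}^+\wedge c'.
$$

Here $c'$ ranges over the four conditionals obtained from $c_j$ by optionally negating it and then choosing its value at $*$. The resulting list $\mathcal C$ has polynomial length, contains the given tests, and is closed under $C\mapsto C^+$. Splitting according to the first false conjunct expresses each $1-[C]$, for $C\in\mathcal C$, as a sum of at most $r$ terms $[D]$ with $D\in\mathcal C$.

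In particular, $1-[C^+]=\sum_DN_{CD}[D]$ for a nonnegative integer matrix $N$ with row sums at most $r$. Thus

$$
[C]+\theta[C^+]-\theta=\sum_D(I-\theta N)_{CD}[D].
$$

The matrix $(I-\theta N)^{-1}=\sum_k\theta^kN^k$ is nonnegative. So each $[D]$ is, up to a constant, a nonnegative combination of the functions $[C]+\theta[C^+]$. By the first-false-conjunct expansion, so is each $-[D]$, and hence so is $Z$. We may assume the coefficients are not all zero, by adding the expansions of some $[D]$ and $-[D]$.

Define $\eta\in(0,\frac14)$ by $\eta/(\frac14-\eta)=\theta$. After rescaling, we have $w_C\ge0$ with $\sum_Cw_C=\eta$ and

$$
\sum_Cw_C\Bigl(\eta[C^+]+(\tfrac14-\eta)[C]\Bigr)=a'+b'Z,\qquad b'>0. \tag{4}
$$

**Step 2: the new family.** For each $C\in\mathcal C$ we create a *block* of conditionals, consisting of a copy of each conjunct of $C$ and one *guard*. Let $U$ be the set of bit strings with one bit for each copy in each block. The new space is the disjoint union

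$$
\Omega=W\cup\{*\}\cup U\cup\{s_C,t_C:C\in\mathcal C\}.
$$

Put $G=\{s_C:C\in\mathcal C\}$ and $G_C=(G\setminus\{s_C\})\cup\{t_C\}$. The family consists of the following conditionals.

- A copy in block $C$ behaves on $W\cup\{*\}$ like its original and is verified by $G_C$. A world of $U$ verifies or falsifies it according as the corresponding bit is $1$ or $0$. It is void elsewhere.
- The guard of block $C$ is verified by $G_C\cup\{*\}$, falsified by $U$, and void elsewhere.
- With antecedent $\Omega$, we include the event $G$ and the events $G\cup B$, where $B$ ranges over $\{t_C\}$, $\{*\}$, $U$, $W$ and the $A_j$.

The intended rates are

$$
p(s_C)=p(t_C)=w_C,\quad p(*)=\tfrac14-\eta,\quad p(U)=\tfrac34,\quad p(W)=m_0,\quad p(A_j)=\alpha_j. \tag{5}
$$

The total rate is $R=1+\eta+m_0$. Define $\chi(\alpha)$ by assigning $\frac12$ to each copy, $\frac14$ to each guard, and to each event in the third item its intended rate divided by $R$. This map is affine and injective.

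**Step 3: the coherent extensions.** Let a coherent table $x$ extend $\chi(\alpha)$. Take $\lambda$ from Lemma 5(b) with $J=[n]$, and put $p=R\lambda$. The events in the third item give $p(G)=\eta$ and all of (5) except the individual rates $p(s_C)$. Every antecedent contains $U$, so $p$ is regular and $x=x(p)$ by (1). The guard of block $C$ gives $p(G_C)=\eta$, whence $p(s_C)=w_C$. Thus (5) holds, and $p|_W\in\mathcal P(\alpha)$.

Conversely, take a point of $\mathcal P(\alpha)$ and assign the rates (5) outside $U$. For any copy, the verifying and falsifying rates outside $U$ differ by at most $m_0+\frac14\le\frac34$. A product measure of mass $\frac34$ on $U$ can cancel all these differences at once. The resulting coherent table $x(p)$ extends $\chi(\alpha)$.

**Step 4: the conjunction.** Assume (5). For all conditionals to be true, the first ring must lie in $G$. It is $s_C$ with probability $w_C/R$. This world verifies every conditional outside block $C$ and is void for that block.

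From then on, the set $G_C\cup\{*\}\cup U$ acts as the clock for block $C$: it has rate $1$ and lies in every antecedent of the block. Its first ring falls in $G_C$, $\{*\}$ or $U$ with probabilities $\eta$, $\frac14-\eta$ and $\frac34$, independently of its time and of the rings in $W$. In these three cases the block is true with probability $[C^+](p|_W)$, $[C](p|_W)$ and $0$. By (4),

$$
x_{[n]}(p)=\bigl(a'+b'Z(p|_W)\bigr)/R.
$$

This proves the equivalence.

All numbers come from rational linear algebra of polynomial size, and all sets have circuits of polynomial size. To obtain formulas, introduce a letter for each input bit and each gate. Conjoin every antecedent with a formula stating that the input encodes a world and that all gate letters have the correct values. The assignments violating this formula are void for every conditional and play no role. ∎

## 5. Proof of Theorem 2

Rename the variables of $Q$ as $y_1,\dots,y_k$, the first $d$ being $\xi$. Take $r\ge\max(1,\deg Q)$, $W=[k]\times[r]\times\{+,-\}$, $\rho=1/(2kr)$ and $m_0=\frac12$. Impose

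$$
p(v,g,+)+p(v,g',-)=\rho\quad\text{for all }v,g,g',\qquad p(v,1,+)=\rho\xi_v\quad\text{for }v\le d.
$$

The nonnegative solutions are $p(v,g,+)=\rho y_v$ and $p(v,g,-)=\rho(1-y_v)$, where $y\in[0,1]^k$ begins with $\xi$.

For a monomial $y_{v_1}\cdots y_{v_j}$, take the test whose $g$th conjunct is verified by $(v_g,g,+)$, falsified by $(v_g,g,-)$ and $*$, and void elsewhere. Its value is

$$
y_{v_1}\cdots y_{v_j}\int_0^\infty e^{-t}(1-e^{-\rho t})^j\,dt.
$$

The integral is a positive constant. So $Q$ agrees with a test function on the solutions, and Lemma 6 gives the first assertion.

Let $T$ be compact and semialgebraic. After an affine change, $T\subseteq[0,1]^d$. By the finiteness theorem [BCR98, §2.7], we can write $T=\bigcup_i\bigcap_j\{f_{ij}\ge0\}$ with finitely many polynomials $f_{ij}$. Scale them to be at most $1$ on the cube, and take

$$
Q(\xi,y)=\prod_i\sum_j\bigl(f_{ij}(\xi)-y_{ij}\bigr)^2.
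$$

Then $(\chi(\xi),a)\in\Pi$ exactly when $\xi\in T$. Conversely, every affine section of $\Pi$ is compact and semialgebraic by Section 2. ∎

## 6. Proof of Theorem 1

For membership, a nondeterministic real RAM guesses a table extending the input, together with the probabilities $\lambda$ of Lemma 5(b) for all $J$. It checks the equations in exponential time. By [BDLZ24], the problem is in $\mathrm{succ}\exists\mathbb R$. The rest of this section proves hardness.

### 6.1 Forcing exponentially many linear equations

Let $m\ge1$ and $N=2^m$. A *labelled set* is a set $A\subseteq W$ whose worlds carry labels in $\{0,1\}^m$. Write $\alpha_u^A$ for the total rate of its worlds with label $u$.

**Lemma 7.** Let $0<M\le1/(8N^3)$. There is a test function $\Theta_A$ such that, whenever $p(A)=M$,

$$
\Theta_A(p)\ge\sum_u(\alpha^A_u-M/N)^2,
$$

and $\Theta_A(p)=0$ if $\alpha^A$ is uniform. It uses $m$ tests of at most $2m$ conjuncts. For rational $M$, its coefficients are computable in polynomial time.

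*Proof.* For $1\le j<i\le m$ and $b\in\{0,1\}$, put $B_{ijb}=\{u:u_j\oplus u_i=b\}$. For every $i\le m$, put $B_{iib}=\{u:u_i=b\}$. For fixed $i$, no label lies in all these sets, and a pair $\{u,u'\}$ meets all of them exactly when $i$ is the first position at which $u$ and $u'$ differ.

Test $i$ has one conjunct for each $(j,b)\in[i]\times\{0,1\}$. It is verified by the worlds of $A$ with label in $B_{ijb}$, falsified by $*$, and void elsewhere. Write $\alpha=\alpha^A$ and $B_{iS}=\bigcup_{(j,b)\in S}B_{ijb}$. By inclusion–exclusion, the sum of the $m$ tests is

$$
\Psi(\alpha)=\sum_{i=1}^m\ \sum_{S\subseteq[i]\times\{0,1\}}\frac{(-1)^{|S|}}{1+\alpha(B_{iS})}.
$$

Its second derivative in a direction $v$ with $\sum_uv_u=0$ is

$$
2\sum_{i,S}(-1)^{|S|}\frac{v(B_{iS})^2}{(1+\alpha(B_{iS}))^3}. \tag{6}
$$

Inclusion–exclusion also shows that $\sum_S(-1)^{|S|}\mathbf 1[u,u'\in B_{iS}]$ is the indicator that $\{u,u'\}$ meets every $B_{ijb}$. So at $\alpha=0$, expression (6) equals

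$$
2\sum_{u\ne u'}v_uv_{u'}=-2\|v\|_2^2.
$$

There are at most $\frac43N^2$ pairs $(i,S)$, and $v(B_{iS})^2\le N\|v\|_2^2$. If $\alpha\geq0$ has mass $M$, each factor $(1+\alpha(B_{iS}))^{-3}$ is within $3M$ of $1$. Hence (6) is at most

$$
(-2+8N^3M)\|v\|_2^2\le-\|v\|_2^2.
$$

Translations of $\{0,1\}^m$ permute the sets $B_{ijb}$ for each $i$, so they preserve $\Psi$. All partial derivatives of $\Psi$ are therefore equal at the uniform vector $\bar\alpha$ of mass $M$. Taylor's theorem gives $\Psi(\alpha)\le\Psi(\bar\alpha)-\frac12\|\alpha-\bar\alpha\|_2^2$. Take $\Theta_A=2(\Psi(\bar\alpha)-\Psi)$.

It remains to compute the constant. We have $\bar\alpha(B_{iS})=M$ if $S$ contains both $(j,0)$ and $(j,1)$ for some $j$, and $\bar\alpha(B_{iS})=M(1-2^{-|S|})$ otherwise. Since $\sum_S(-1)^{|S|}=0$,

$$
\Psi(\bar\alpha)=\sum_{i=1}^m\sum_{k=0}^i\binom ik(-2)^k\left(\frac1{1+M(1-2^{-k})}-\frac1{1+M}\right).\qquad∎
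$$

### 6.2 The source problem

A *succinct quadratic system* consists of circuits $a_1,\dots,a_l:\{0,1\}^m\to\{0,1\}^m$ and rational polynomials $q_1,\dots,q_r$ of degree at most two in $l$ variables. It asks for $y\in[0,1]^{\{0,1\}^m}$ such that

$$
q_{s,c}(y):=q_s\bigl(y_{a_1(c)},\dots,y_{a_l(c)}\bigr)=0\qquad\text{for all }s\in[r],\ c\in\{0,1\}^m.
$$

The following problem is $\mathrm{succ}\exists\mathbb R$-complete [ZBL23]: decide whether a system of equations of the forms $X_i=\frac18$, $X_i+X_j=X_k$ and $X_iX_j=X_k$ has a solution in $[-\frac18,\frac18]$, where Boolean circuits compute the variable indices from the number of the equation. Substituting $X=(2y-1)/8$ and padding the indices to a common length gives a succinct quadratic system. It therefore suffices to reduce such systems to COHERENCE.

### 6.3 Worlds

Put $d=m+1$, $M=1/(16dN^3)$ and $\rho=M/N$. The set $W$ contains:

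- a *reader* for each $c\in\{0,1\}^m$, labelled $c$;
- a *cell* $(g,k,e,u)$ for each group $g\in[4]$, index $k\in[d]$, sign $e\in\{+,-\}$ and label $u\in\{0,1\}^m$.

The readers form one labelled set. For every $(g,k)$ and $(g',k')$, the cells $(g,k,+,\cdot)$ and $(g',k',-,\cdot)$ together form another. Let $\mathcal P$ be the set of $p\ge0$ that give each of these $16d^2+1$ sets rate $M$. On $\mathcal P$ we have $p(W)=(4d+1)M\le\frac12$.

For $y\in[0,1]^N$, write $y^+=y$ and $y^-=1-y$. Define $p_y\in\mathcal P$ by $p_y(c)=\rho$ and $p_y(g,k,e,u)=\rho y_u^e$.

For arbitrary $p\in\mathcal P$, define $\delta\ge0$ and $y$ by

$$
\delta^2=\sum_A\sum_u(\alpha_u^A-\rho)^2,\qquad y_u=\min\{1,\ p(1,1,+,u)/\rho\}. \tag{7}
$$

The readers and the cells $(1,1,+,u)$ have rates within $\delta$ of their rates under $p_y$. Using the labelled sets, the negative cells are then within $2\delta$, and all positive cells are within $3\delta$. Thus

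$$
\|p-p_y\|_1\le3|W|\delta. \tag{8}
$$

### 6.4 Reading the unknowns

For each group $g$, choose a circuit number $i_g\in[l]$, a sign $e_g$ and a threshold $h_g\in\{0,\dots,d\}$. These choices define a test $T$.

One conjunct of $T$ is verified by the readers, falsified by $*$, and void elsewhere. In addition, for each $g\in[4]$, $j\in[m]$ and $b\in\{0,1\}$, there is a conjunct whose antecedent consists of $*$, the readers, and the cells of group $g$ with $u_j=b$. It is decided as follows.

- Such a cell verifies it if and only if its sign is $e_g$ and its index is at most $h_g$.
- The reader $c$ falsifies it if and only if bit $j$ of $a_{i_g}(c)$ is $b$.
- The clock falsifies it.

Call the ring of a cell *effective* if, for some $j$, it is the first ring in its group with its value of $u_j$. Let $f_g(t;v,e,h)$ be the probability that the rings of group $g$ before time $t$ satisfy both of the following conditions.

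1. For every $j$, some ring has $u_j=v_j$.
2. Every effective ring has sign $e$ and index at most $h$.

Condition on the first ring among the readers and the clock. Since the groups are independent, for all $p\in\mathcal P$ we get

$$
[T](p)=\sum_cp(c)\int_0^\infty e^{-(1+M)t}\prod_{g=1}^4f_g\bigl(t;a_{i_g}(c),e_g,h_g\bigr)\,dt. \tag{9}
$$

A group has at most $d=m+1$ effective rings. Indeed, the first covers $m$ of the $2m$ pairs $(j,b)$, and each later one covers a new pair. Under $p_y$, the indices of the rings are independent and uniform, and independent of their times, labels and signs. Hence, at $p_y$,

$$
f_g(t;v,e,h)=\sum_{\nu=1}^d\pi_\nu\,(h/d)^\nu,
$$

where $\pi_\nu$ is the probability that condition 1 holds with exactly $\nu$ effective rings, all of sign $e$.

The event defining $\pi_1$ is that at least one ring occurs, all rings have label $v$, and the first has sign $e$. Each label has rate $d\rho$ in the group, so

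$$
\pi_1=\varphi(t)\,y_v^e,\qquad \varphi(t)=(1-e^{-d\rho t})\,e^{-(N-1)d\rho t}.
$$

Solve a Vandermonde system to find rationals $\gamma_0,\dots,\gamma_d$ with $\sum_h\gamma_h(h/d)^\nu=\mathbf 1[\nu=1]$ for $0\le\nu\le d$. For arbitrary $p$, put $L_g(t;v,e)=\sum_h\gamma_hf_g(t;v,e,h)$. Then

$$
L_g(t;v,e)=\varphi(t)\,y_v^e\qquad\text{at }p=p_y. \tag{10}
$$

### 6.5 The test function

Using $y_1^++y_1^-=1$, write each polynomial as a quadratic form $q_s=\sum\beta^s_{ie,i'e'}\,y_i^ey_{i'}^{e'}$. Put

$$
F_{s,c}(t)=\sum_{i,e,i',e'}\beta^s_{ie,i'e'}\,L_1\bigl(t;a_i(c),e\bigr)\,L_2\bigl(t;a_{i'}(c),e'\bigr).
$$

Define $F'_{s,c}$ in the same way using groups $3$ and $4$, and let

$$
\Gamma(p)=\sum_{s,c}p(c)\int_0^\infty e^{-(1+M)t}F_{s,c}(t)F'_{s,c}(t)\,dt.
$$

Expanding the product and using (9) expresses $\Gamma$ on $\mathcal P$ as a linear combination of $(2l(d+1))^4$ tests. Its coefficients are computable in polynomial time. By (10),

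$$
\Gamma(p_y)=\kappa\rho\sum_{s,c}q_{s,c}(y)^2,\qquad\kappa=\int_0^\infty e^{-(1+M)t}\varphi(t)^4\,dt>0. \tag{11}
$$

Away from the points $p_y$, the function $\Gamma$ can be negative. We show that this error is of second order in $\delta$.

Take $p\in\mathcal P$, with $\delta$ and $y$ as in (7). The races with rates $p$ and $p_y$ can be coupled to agree up to time $t$, except with probability at most $t\|p-p_y\|_1$. Each product $f_1f_2$ or $f_3f_4$ is the probability of an event determined by that time. Put

$$
\Lambda=\Bigl(\sum_h|\gamma_h|\Bigr)^2\max_s\sum|\beta^s_{ie,i'e'}|.
$$

By (8) and (10), both $F_{s,c}(t)$ and $F'_{s,c}(t)$ are within $\zeta=3|W|\Lambda t\delta$ of $B=\varphi(t)^2q_{s,c}(y)$. Their product is therefore at least

$$
B^2-2|B|\zeta-\zeta^2\ge\tfrac12B^2-3\zeta^2.
$$

Since $\int_0^\infty t^2e^{-t}dt=2$ and $\sum_cp(c)\le1$, integration gives

$$
\Gamma(p)\ge\frac\kappa2\sum_{s,c}p(c)\,q_{s,c}(y)^2-54r|W|^2\Lambda^2\delta^2.
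$$

Now define the test function

$$
Z=\Gamma+\bigl(1+54r|W|^2\Lambda^2\bigr)\sum_A\Theta_A.
$$

By Lemma 7,

$$
Z(p)\ge\delta^2+\frac\kappa2\sum_{s,c}p(c)\,q_{s,c}(y)^2\qquad\text{for all }p\in\mathcal P. \tag{12}
$$

If $y$ solves the system, then $Z(p_y)=0$ by (11) and Lemma 7. Conversely, if $Z(p)=0$, then (12) gives $\delta=0$. Hence $p(c)=\rho>0$ for all $c$, and $y$ solves the system.

Apply Lemma 6 to $Z$ and $\mathcal P$. In polynomial time it produces an assessment $(\chi,a)$ that is coherent exactly when the system is solvable. This proves hardness.

Finally, if a NEXP-hard problem were in NP, then NEXP would equal NP, contradicting the nondeterministic time hierarchy theorem. If it were in coNP, then $\mathrm{NP}\subseteq\mathrm{NEXP}\subseteq\mathrm{coNP}$. This gives NP = coNP and the same contradiction. ∎

**Remark.** Every $p$ realizing $(\chi,a)$ gives positive rate to all $2^m$ readers, although the instance can have size polynomial in $m$. So a single conjunction destroys the small-model property of ordinary probability logic [FHM90].

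## 7. Proof of Theorem 4

### Small approximate models

We use importance sampling. By Lemma 5 we may, at a cost of $\varepsilon/3$, assume $x=x(p)$ with $p>0$. Draw $\omega_1,\dots,\omega_k$ independently from $q=\frac1n\sum_ip(\cdot\mid H_i)$, and put

$$
p'=\frac1k\sum_{j=1}^k\frac{p(\omega_j)}{q(\omega_j)}\,\mathbf 1_{\{\omega_j\}}.
$$

For $\omega\in H_S$ we have $q(\omega)\ge p(\omega)/(np(H_S))$. So $X_S(\omega)=p(\omega\mid H_S)/q(\omega)$ lies in $[0,n]$ and has mean $1$ under $q$. By (1), both $X_S-1$ and $X_S(C_S-x_S)$ have mean zero. Each has absolute value and variance at most $n$.

Let $\delta=\varepsilon/(6n)$. By Bernstein's inequality, each of these fewer than $2^{n+1}$ empirical means exceeds $\delta$ in absolute value with probability at most $2\exp(-k\delta^2/(3n))$. For some $k=O(n^4/\varepsilon^2)$, there is thus a sample for which none does. For this sample, $p'(H_S)\ge p(H_S)/2$ and

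$$
\Bigl|\sum_\omega p'(\omega\mid H_S)\,C_S(\omega)-x_S\Bigr|\le2\delta\qquad\text{for all }S\neq\emptyset.
$$

By (2), $\|x(p')-x\|_\infty\le\varepsilon/3$.

To bound the bit size, sort the nonzero rates and split them into clusters wherever a consecutive ratio exceeds an integer $B$. Rescale the clusters so that these ratios become $B$. Both before and after rescaling, the conditional law on any $H_S$ is within $2k/B$, in $\ell^1$, of its conditioning on the highest cluster that meets $H_S$. The latter law is unchanged.

Now scale the least nonzero rate to $B$ and round all rates down. The rates become integers at most $B^k$, and each conditional law has changed by $O(k/B)$ in total. By (2), a choice $B=O(nk/\varepsilon)$ costs at most $\varepsilon/3$. This proves (a).

### Upper bounds in (b)

A certificate is a model from (a) with error $\varepsilon/2$. The verifier first checks that it is regular.

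If $1/\varepsilon$ is unary, the certificate has polynomial size. The verifier simulates the race by sampling worlds without replacement, estimates the $n+1$ previsions within $\varepsilon/4$, and accepts if the estimates are within $3\varepsilon/4$ of the input. This is an MA protocol.

If $1/\varepsilon$ is binary, the certificate has exponential size, and (1) computes its table exactly in exponential time. This gives membership in NEXP.

### Lower bound in (b)

Succinct 3SAT, in which a circuit outputs the literals $\ell_1,\ell_2,\ell_3$ of clause $c$, is NEXP-complete [P94, Chapter 20]. Introduce an unknown for every literal and every clause. For each clause, impose

$$
y_{\ell_j}+y_{\neg\ell_j}=1\quad(j=1,2,3),\qquad y_{\ell_1}y_{\ell_2}=y_c,\qquad y_cy_{\ell_3}=0.
$$

This is a succinct quadratic system. A satisfying assignment solves it, with $0$ representing truth.

Conversely, suppose all equations hold within $1/20$. In each complementary pair, make the literal with the smaller value true, breaking ties arbitrarily. A false clause would have $y_cy_{\ell_3}\ge(0.475^2-0.05)\cdot0.475>1/20$. So the formula is satisfiable.

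For an unsatisfiable formula, every $y$ therefore has some $|q_{s,c}(y)|>1/20$. Either $p(c)\ge\rho/2$ or $\delta\ge\rho/2$, so (12) gives $Z\ge\min\{\kappa\rho/1600,\ \rho^2/4\}$ on $\mathcal P$. Integrating over $[1,2]$ shows that $\kappa$ is at least a constant times $\rho^4$. Hence every coherent extension of $\chi$ satisfies

$$
x_{[n]}\ge a+2^{-\mathrm{poly}}, \tag{13}
$$

where poly denotes a polynomial in the input length.

We must also allow perturbations of $\chi$. Suppose $x\in K$ has its singleton entries within $\varepsilon$ of $\chi$. Its probability $\lambda$ from Lemma 5(b), with $J=[n]$, satisfies within $\varepsilon$ the feasible linear system

$$
\lambda'\ge0,\qquad\lambda'(\Omega)=1,\qquad\lambda'(E_i\cap H_i)=\chi_i\,\lambda'(H_i)\quad(i\le n).
$$

We use the standard error bound for linear systems [S86, Theorem 10.5]. For a feasible system with an integer matrix, the sup-distance from a point to the solution set is at most the largest violation, times the number of variables, times the largest absolute subdeterminant.

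Here there are $2^{\mathrm{poly}}$ variables. Apart from the sign constraints there are only $n+1$ equations, so after clearing denominators all subdeterminants are at most $2^{\mathrm{poly}}$. Thus some exact solution has $\|\lambda'-\lambda\|_1\le2^{\mathrm{poly}}\varepsilon$.

Every antecedent contains $U$, and $\lambda'(U)=3/(4R)\ge\frac13$. So $x(\lambda')$ is a coherent extension of $\chi$. Since $x$ satisfies (1) with $\lambda$, inequality (2) gives

$$
\|x(\lambda')-x\|_\infty\le3n\|\lambda'-\lambda\|_1\le2^{\mathrm{poly}}\varepsilon.
$$

For a sufficiently small $\varepsilon$ with polynomially many bits, (13) now forces $x_{[n]}>a+\varepsilon$. Thus $(\chi,a)$ lies in $\Pi$ if the formula is satisfiable, and at distance greater than $\varepsilon$ from $\Pi$ otherwise. ∎
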